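\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\DN}{DN}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The Calder\'on problem for connections at high frequency]
{One Gaussian beam and the Calder\'on problem for connections at high fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of St-Amant's theorem that the Dirichlet-to-Neumann map at a
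high fixed frequency distinguishes gauge inequivalent Hermitian connections, on simple
surfaces and on strictly convex manifolds admitting a strictly convex function. The
proof uses one explicit scalar Gaussian beam along one geodesic, a commutator estimate,
and Green's formula. It also removes three restrictions from the theorem. The
connections need not agree near the boundary, a geodesic may exit where it entered, and
only the frequencies at which the maps are undefined are excluded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

Throughout, $(M,g)$ is a compact, connected, oriented smooth Riemannian manifold of
dimension $m\geq2$, with smooth boundary and outward unit normal $\nu$. A Hermitian
connection on $M\times\C^n$ is a smooth one-form $A$ with skew-Hermitian matrix values.
We write $d_A=d+A$ and
\begin{equation}\label{eq:laplacian}
\Delta_Au=d_A^*d_Au=\Delta_gu-2(A,du)+(d^*A)u-(A,Au),
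\end{equation}
where $\Delta_g=d^*d$ and $(\omega,\eta)=g^{jk}\omega_j\eta_k$. When $\lambda^2$ lies
outside the Dirichlet spectrum of $\Delta_A$, the Dirichlet-to-Neumann map is defined by
\[
\DN^A_\lambda f=(d_Au)(\nu)\vert_{\del M},
\quad\text{where}\quad(\Delta_A-\lambda^2)u=0,\quad u\vert_{\del M}=f.
\]
Given two connections $A_1$ and $A_2$, we call $\lambda>0$ \emph{admissible} if both of
their maps are defined. The connections are \emph{gauge equivalent} if
$A_2=\varphi^{-1}d\varphi+\varphi^{-1}A_1\varphi$ for a smooth
$\varphi:M\to\mathrm U(n)$ with $\varphi\vert_{\del M}=I$. Such connections have the
same Dirichlet-to-Neumann maps, and the Calder\'on problem for connections concerns the
converse.

The converse is known on surfaces \cite{AGTU}, and for line bundles over certain
conformally transversally anisotropic manifolds \cite{Cekic,KU}. The recent preprint
\cite{OpenAI} announces it for $m\geq3$, in rank two and at frequency zero. The problem
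at a high fixed frequency was studied for potentials in \cite{UW,MSS}, for connections
in \cite{StAmant}, and for metrics in \cite{CKSU}.

\subsection{Linear problem at high frequency}

We say that $M$ is \emph{nontrapping} if no unit speed geodesic stays in $M$ for all
positive times. The main result applies under either of two conditions:
\begin{enumerate}
\item[(i)] $M$ is a simple surface (nontrapping, without conjugate points, and with
strictly convex boundary);
\item[(ii)] $m\geq3$, the boundary is strictly convex, and there is a smooth strictly
convex function on $M$.
\end{enumerate}

\begin{thm}\label{thm:main}
Assume {\normalfont(i)} or {\normalfont(ii)}. If the Hermitian connections $A_1$ and
$A_2$ are not gauge equivalent, then there is $\lambda_0=\lambda_0(M,g,A_1,A_2)$ such
that $\DN^{A_1}_\lambda\neq\DN^{A_2}_\lambda$ for every admissible $\lambda>\lambda_0$.
\end{thm}

This contains St-Amant's main result \cite[Theorem 1.1]{StAmant}. There it is also
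assumed that $A_1=A_2$ near $\del M$ and, in case (ii), that no geodesic meets itself on
$\del M$. Moreover, $\lambda$ has to avoid a set $J$ of small measure that contains all
the inadmissible frequencies in $[1,\infty)$.

Like St-Amant, we reduce the problem to parallel transport. A unit speed geodesic
$\gamma:[0,\tau]\to M$ is \emph{nontangential} if it meets $\del M$ exactly at the times
$0$ and $\tau$, and does so transversally. The parallel transport
$P^A_\gamma\in\mathrm U(n)$ sends $a(0)$ to $a(\tau)$ for each solution of
$\dot a+A(\dot\gamma)a=0$.

\begin{thm}\label{thm:transport}
Let $M$ be nontrapping, and suppose that $P^{A_1}_\gamma\neq P^{A_2}_\gamma$ for some
nontangential geodesic $\gamma$. Then $\DN^{A_1}_\lambda\neq\DN^{A_2}_\lambda$ for all
sufficiently large admissible $\lambda$.
\end{thm}

Theorem \ref{thm:main} follows from this and the injectivity of the non-abelian X-ray
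transform \cite{PSU,PSUZ}, which is an external input in \cite{StAmant} as well. Theorem
\ref{thm:transport} is proved in full below, from elliptic regularity and the principal
symbol calculus on a closed manifold.

Let us explain where the simplification comes from. The resolvent bound used in
\cite{StAmant} loses powers of $\lambda$, so the beams there must be accurate to high
order. They are built as jets, uniformly over families of geodesics, and their boundary
values are then recovered by stationary phase. On a nontrapping manifold, however, one
can solve $(\Delta_A-\lambda^2)r=F$ with a \emph{gain} of $\lambda^{-1}$ if no boundary
condition is imposed on $r$. An error $O(\lambda^{1/2})$ is therefore acceptable, and a
beam with a quadratic phase achieves it. At this accuracy a single scalar beam serves
for all connections: we just multiply it by a vector $a(t)$ that is parallel along
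$\gamma$. Inserting two such products into Green's formula gives the integral of
$\frac{d}{dt}\dual{a_1}{a_2}$, which compares the two parallel transports. No boundary
trace is estimated. No uniformity in $\gamma$ is needed either, since $\lambda_0$ may
depend on the connections. This approach does not give the other results of
\cite{StAmant}, on higher jets of beams and on the nonlinear problem.

The ingredients have well-known sources, and our contribution is their combination. The
closest model is the scalar argument of Ma, Sahoo and Salo \cite{MSS}, who combine beams
with a nontrapping estimate proved by a positive commutator. Their estimate is also used
in \cite{CKSU}, where the result for metrics already needs neither the set $J$ nor a
condition on self-intersections. The beam is classical \cite{Ralston,KKL}. Its
concentration along a self-intersecting geodesic was shown in \cite{DKLS}, and beams
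were used to detect first order terms in \cite{Cekic,KU,OSSU}. The integral identity is
in \cite[Section 2]{Cekic}, and the final integration is a form of the
pseudo-linearisation of \cite{PSU}.

\subsection{Plan of the paper}
Section \ref{sec:beams} contains the beam and the solvability estimate. Theorems
\ref{thm:transport} and \ref{thm:main} are proved in Section \ref{sec:calderon}.

\section{Gaussian beams and solvability}\label{sec:beams}

In this section $M$ is nontrapping. We embed $M$ in a closed manifold $N$ of the same
dimension, and extend the metric and the Hermitian connections smoothly to $N$. The
Hermitian product $\dual{\cdot}{\cdot}$ on $\C^n$ is linear in its first argument, and a
subscript $M$, $N$ or $\del M$ indicates the corresponding $L^2$ product. Unlabelled
norms are those of $L^2(N)$. Constants $C$ are independent of $\lambda$.

\subsection{Localisation}

Fix a nontangential geodesic $\gamma:[0,\tau]\to M$ and continue it in $N$. By
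transversality there is an interval $\mathcal I=[-\varepsilon,\tau+\varepsilon]$ such
that $\gamma(t)\notin M$ for $t\in\mathcal I\setminus[0,\tau]$. The set
\[
S=\{0,\tau\}\cup\{t\in[0,\tau]:\gamma(t)=\gamma(s)
\text{ for some }s\in\mathcal I\setminus\{t\}\}
\]
is finite. Indeed, for such a pair $(s,t)$ we have $s\in[0,\tau]$. Equal velocities at
$s$ and $t$ would give a closed geodesic in $M$, and opposite velocities would force
$\dot\gamma(\frac{s+t}2)=0$. The velocities are thus linearly independent, so these
pairs are isolated. They form a compact set, because $\gamma$ is locally injective.

Complete $\dot\gamma$ to a parallel orthonormal frame $\dot\gamma,e_1,\dots,e_{m-1}$,
and introduce Fermi coordinates by
\[
\kappa(t,y)=\exp_{\gamma(t)}\Big(\sum_jy_je_j(t)\Big),
\qquad(t,y)\in Z=\mathcal I\times\{\abs y\leq\rho\}.
\]
For small $\rho$, the map $\kappa$ is a local diffeomorphism near $Z$. We pull back the
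metric and all one-forms by $\kappa$ without changing notation. On $\{y=0\}$ the
coordinate frame is orthonormal and the Christoffel symbols vanish. Hence
\begin{equation}\label{eq:fermi}
g^{jk}=\delta^{jk}+O(\abs y^2),\qquad g^{tt}=1+R(t)y\cdot y+O(\abs y^3),
\end{equation}
for a smooth real symmetric matrix $R(t)$.

Following \cite{StAmant}, we move a function $w$ supported in the interior of $Z$ to $N$
by setting $\kappa_*w(x)=\sum_{\kappa(z)=x}w(z)$. Since $\kappa$ is a local isometry,
$\kappa_*$ commutes with $\Delta_g$, and with $(B,d\,\cdot)$ for any matrix-valued
one-form $B$ on $N$. Since $Z$ is covered by finitely many open sets on which $\kappa$
is injective, $\kappa_*$ is bounded from $L^2(Z)$ to $L^2(N)$.

\subsection{Phase function and amplitude}

Let $Y(t)$ be the $(m-1)\times(m-1)$ matrix solving
\[
\ddot Y+RY=0,\qquad Y(0)=I,\qquad\dot Y(0)=\I I.
\]
The matrices $Y^T\dot Y-\dot Y^TY$ and $Y^*\dot Y-\dot Y^*Y$ have zero derivative, so
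they equal $0$ and $2\I I$ respectively. If $Y(t)v=0$, the second identity gives
$2\I\abs v^2=0$, so $Y$ is invertible. For $H=\dot YY^{-1}$, the two identities and the
differential equation give
\begin{equation}\label{eq:riccati}
H^T=H,\qquad\im H=(YY^*)^{-1}>0,\qquad\dot H+H^2+R=0.
\end{equation}
Choosing a continuous square root, we set
\[
\phi(t,y)=t+\tfrac12H(t)y\cdot y,\qquad c(t)=(\det Y(t))^{-1/2}.
\]
By \eqref{eq:fermi}, $(d\phi,d\phi)=1+(R+\dot H+H^2)y\cdot y+O(\abs y^3)$. Thus
\begin{equation}\label{eq:eikonal}
(d\phi,d\phi)=1+O(\abs y^3),\qquad\Delta_g\phi=-\tr H+O(\abs y),
\qquad2\dot c=-(\tr H)c.
\end{equation}

Fix $\chi\in C_0^\infty(\{\abs y<1\})$ with $\chi=1$ near $0$. For
$\lambda>\max(1,\rho^{-3})$, our scalar beam is
\[
b(t,y)=(\lambda/\pi)^{\frac{m-1}4}\,c(t)\,e^{\I\lambda\phi(t,y)}\,\chi(\lambda^{1/3}y).
\]
We have $\abs{e^{\I\lambda\phi}}^2=e^{-\lambda(\im H)y\cdot y}$, and
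$\abs c^2=(\det\im H)^{1/2}$ by \eqref{eq:riccati}. Rescaling $y$ by $\lambda^{1/2}$
therefore shows that, as $\lambda\to\infty$ and uniformly in $t$,
\begin{equation}\label{eq:moments}
\int\abs b^2\abs g^{1/2}\de y\to1,\qquad
\int\abs y^{2k}\abs b^2\de y=O(\lambda^{-k})\quad(k\geq0).
\end{equation}

\subsection{Gaussian beam estimates}

For $a\in C_0^\infty(\mathcal I^{\mathrm{int}};\C^n)$, put
\[
V_\lambda a=\kappa_*(ba)\in C^\infty(N;\C^n).
\]
No connection enters the definition of $V_\lambda$. The next Proposition shows that it
turns $\Delta_A-\lambda^2$ into the covariant derivative along $\gamma$, and that it
preserves inner products in the limit.

\begin{prop}\label{prop:beam}
Let $a,a_1,a_2\in C_0^\infty(\mathcal I^{\mathrm{int}};\C^n)$, let $A$ be a Hermitian
connection, and let $B$ be a smooth matrix-valued one-form on $N$. The following hold as
$\lambda\to\infty$, with errors measured in $L^2(N)$.
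\begin{enumerate}
\item[(a)] $\norm{V_\lambda a}\leq C\norm a_{L^2(\mathcal I)}$ with $C$ independent of
$a$. If $a$ vanishes near $[0,\tau]$, then $V_\lambda a=0$ on $M$ for large $\lambda$.
\item[(b)] $(B,dV_\lambda a)=\I\lambda V_\lambda(B(\dot\gamma)a)+O(\lambda^{1/2})$.
\item[(c)] $(\Delta_A-\lambda^2)V_\lambda a
=-2\I\lambda V_\lambda(\dot a+A(\dot\gamma)a)+O(\lambda^{1/2})$.
\item[(d)] $\dual{V_\lambda a_1}{V_\lambda a_2}_M\to\int_0^\tau\dual{a_1}{a_2}\de t$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The bound follows from \eqref{eq:moments} and the boundedness of $\kappa_*$. The
second claim holds because $V_\lambda a$ is supported within distance $\lambda^{-1/3}$
of $\gamma(\operatorname{supp}a)$.

(b) Here and in (c) it suffices to compute on $Z$. We omit the terms containing a
derivative of the cutoff. On their support $\lambda\abs y^2\geq\lambda^{1/3}/C$, so they
decay faster than any power of $\lambda$. Since $(B,d\phi)=B(\dot\gamma(t))+O(\abs y)$,
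we have pointwise
\[
(B,d(ba))=\I\lambda b\,B(\dot\gamma)a+O\big((\lambda\abs y+1)\abs b\big).
\]
The error is $O(\lambda^{1/2})$ in $L^2(Z)$ by \eqref{eq:moments}.

(c) Apply the identity
\[
e^{-\I\lambda\phi}(\Delta_g-\lambda^2)(e^{\I\lambda\phi}\alpha)
=\lambda^2\big((d\phi,d\phi)-1\big)\alpha
+\I\lambda\big((\Delta_g\phi)\alpha-2(d\phi,d\alpha)\big)+\Delta_g\alpha
\]
to $\alpha=c(t)a(t)$. Using $(d\phi,d\alpha)=\dot ca+c\dot a+O(\abs y)$ and
\eqref{eq:eikonal}, we get
\[
(\Delta_g-\lambda^2)(ba)=-2\I\lambda b\dot a
+O\big((\lambda^2\abs y^3+\lambda\abs y+1)\abs b\big).
\]
Again the error is $O(\lambda^{1/2})$ in $L^2(Z)$ by \eqref{eq:moments}. This proves (c)
for $A=0$. The general case follows from \eqref{eq:laplacian}, (a) and (b).

(d) By (a), both sides are bounded by
$C\norm{a_1}_{L^2(\mathcal I)}\norm{a_2}_{L^2(\mathcal I)}$, uniformly in $\lambda$. By
density we may thus assume that $a_1$ vanishes near the finite set $S$. By (a) again,
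the part of $a_1$ outside $[0,\tau]$ does not contribute for large $\lambda$. So let
$a_1$ be supported in a compact set $K\subset(0,\tau)\setminus S$.

Write $D_\lambda=\{\abs y\leq\lambda^{-1/3}\}$. For large $\lambda$ we have
$\kappa(K\times D_\lambda)\subset M$, and no point of $K\times D_\lambda$ has the same
image as another point of $\mathcal I\times D_\lambda$. Otherwise, along a sequence
$\lambda\to\infty$, such pairs would converge to $(t,0)$ and $(s,0)$ with $t\in K$ and
$\gamma(s)=\gamma(t)$. As $t\notin S$, this forces $s=t$, which contradicts the
injectivity of $\kappa$ near $(t,0)$. Hence $(V_\lambda a_2)\circ\kappa=ba_2$ on the
support of $ba_1$, and
\[
\dual{V_\lambda a_1}{V_\lambda a_2}_M
=\int_K\dual{a_1}{a_2}\int\abs b^2\abs g^{1/2}\de y\de t.
\]
The claim now follows from \eqref{eq:moments}.
\end{proof}

\subsection{Resolvent estimate and solvability}

The next Proposition is the analogue for connections of \cite[Proposition 3.1]{MSS}. It
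does not follow from the scalar case by perturbation, because the term $(A,du)$ costs
exactly the power of $\lambda$ that is gained. We prove it by adding a damping term
outside $M$, which puts us in the geometric control setting of Rauch and Taylor
\cite{RT}. Fix a smooth function $q\geq0$ on $N$ whose zero set is exactly $M$.

\begin{prop}\label{prop:solve}
Let $A$ be a Hermitian connection. There are $C,\lambda_1>0$ such that, for all
$\lambda\geq\lambda_1$ and $F\in C^\infty(N;\C^n)$, some $r\in C^\infty(N;\C^n)$
satisfies
\[
(\Delta_A-\lambda^2)r=F\ \text{ on }M,\qquad\lambda\norm r+\norm{dr}\leq C\norm F.
\]
\end{prop}

We use three standard facts about classical pseudodifferential operators on $N$
\cite[Section 18.1]{Hormander}. Every smooth function on $T^*N\setminus0$ that is
homogeneous of degree $j$ is the principal symbol of an operator of order $j$, which is
unique up to order $j-1$. An operator of order $j$ is bounded from $H^j$ to $L^2$.
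Finally, the principal symbol of $\I[P,X]$, for scalar operators $P$ and $X$, is the
Poisson bracket of their principal symbols. The function $h$ below is an explicit escape
function, compare \cite[Theorem 6.4.1]{DH}.

\begin{lem}\label{lem:commutator}
There are operators $X$ and $E_1$ of order $1$, and $E_2$ of order $2$, such that
\[
\Delta_A=\I[\Delta_A,X]+qE_2+E_1.
\]
\end{lem}

\begin{proof}
For $z$ in the unit sphere bundle $SN$, let $\gamma_z$ be the geodesic with initial data
$z$, and set $Q(t,z)=\int_0^tq(\gamma_z(s))\de s$. Since $M$ is nontrapping, the
increasing open sets $\{Q(t,\cdot)>0\}$ cover $SN$. By compactness there are
$T,\delta>0$ with $Q(T,\cdot)\geq\delta$. Choose $\psi\in C^\infty(\R)$ with $\psi(0)=1$
and $\psi=0$ on $[\delta,\infty)$, and put
\[
h(z)=-\int_0^T\psi(Q(t,z))\de t,\qquad k(z)=-\int_0^T\psi'(Q(t,z))\de t.
\]
Let $G$ be the geodesic vector field. Then $GQ=\del_tQ-q$, where $q$ is evaluated at the
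base point of $z$. Therefore
\[
Gh=\psi(0)-\psi(Q(T,\cdot))-qk=1-qk.
\]

Extend $h$ and $k$ to $T^*N\setminus0\simeq TN\setminus0$ as homogeneous functions of
degree $0$. Let $X$ and $E_2$ be scalar operators with principal symbols
$\frac12\abs\xi h$ and $\abs\xi^2k$, acting componentwise. Since $X$ is scalar,
$[\Delta_A-\Delta_g,X]$ has order $1$. Hence $\I[\Delta_A,X]+qE_2$ has order $2$ and
principal symbol
\[
\{\abs\xi^2,\tfrac12\abs\xi h\}+q\abs\xi^2k=\abs\xi^2(Gh+qk)=\abs\xi^2,
\]
which is that of $\Delta_A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solve}]
Write $L=\Delta_A-\lambda^2$. We claim that, for large $\lambda$,
\begin{equation}\label{eq:apriori}
\lambda\norm w\leq C\norm{(L-\I\lambda q)w},\qquad w\in C^\infty(N;\C^n).
\end{equation}
Let $\norm w=1$ and $\eta=\lambda^{-1}\norm{(L-\I\lambda q)w}$. We need a positive lower
bound on $\eta$, so we may assume $\eta\leq1\leq\lambda$. Since $L$ is symmetric, the
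imaginary part of $\dual{(L-\I\lambda q)w}{w}_N$ gives $\dual{qw}{w}_N\leq\eta$. Hence
\[
\norm{qw}\leq C\sqrt\eta,\qquad\norm{Lw}\leq C\lambda\sqrt\eta.
\]
In particular $\norm{\Delta_Aw}\leq C\lambda^2$. Ellipticity gives
$\norm w_{H^2}\leq C\lambda^2$, and interpolation gives $\norm w_{H^1}\leq C\lambda$.
Now $[\Delta_A,X]=[L,X]$, so Lemma \ref{lem:commutator} yields
\[
\lambda^2+\dual{Lw}{w}_N
=\I\dual{Xw}{Lw}_N-\I\dual{Lw}{X^*w}_N+\dual{E_2w}{qw}_N+\dual{E_1w}{w}_N.
\]
Inserting the bounds above, we obtain $\lambda^2\leq C\lambda^2\sqrt\eta+C\lambda$. Thus
$\sqrt\eta\geq1/(2C)$ once $\lambda\geq2C$, which proves \eqref{eq:apriori}.

The operator $L-\I\lambda q:H^2(N)\to L^2(N)$ is a compact perturbation of the
isomorphism $\Delta_A+1$. It is injective by elliptic regularity and \eqref{eq:apriori},
and is therefore invertible. The function $r=(L-\I\lambda q)^{-1}F$ is smooth, and
$Lr=F$ on $M$ because $q$ vanishes there. Finally, \eqref{eq:apriori} gives
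$\lambda\norm r\leq C\norm F$, and then
\[
\norm{d_Ar}^2=\lambda^2\norm r^2+\re\dual Fr_N\leq C\norm F^2.\qedhere
\]
\end{proof}

\section{Calder\'on problem at high fixed frequency}\label{sec:calderon}

\subsection{Integral identity}

Let $\lambda$ be admissible. For $\ell=1,2$, let $u_\ell$ be a smooth solution of
$(\Delta_{A_\ell}-\lambda^2)u_\ell=0$ on $M$, with boundary value $f_\ell$. For every
smooth $v$, Green's formula reads
\[
\dual{\DN^{A_\ell}_\lambda f_\ell}{v}_{\del M}
=\dual{d_{A_\ell}u_\ell}{d_{A_\ell}v}_M-\lambda^2\dual{u_\ell}{v}_M.
\]
In particular, the Dirichlet-to-Neumann maps are symmetric. Take $\ell=1$ and $v=u_2$,
and subtract the complex conjugate of the formula for $\ell=2$ and $v=u_1$. This gives
\[
\dual{(\DN^{A_1}_\lambda-\DN^{A_2}_\lambda)f_1}{f_2}_{\del M}
=\dual{d_{A_1}u_1}{d_{A_1}u_2}_M-\dual{d_{A_2}u_1}{d_{A_2}u_2}_M.
\]
Expanding, and using that $B=A_1-A_2$ is skew-Hermitian, we arrive at
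\begin{equation}\label{eq:identity}
\begin{split}
\dual{(\DN^{A_1}_\lambda-\DN^{A_2}_\lambda)f_1}{f_2}_{\del M}
={}&-\dual{(B,du_1)}{u_2}_M-\dual{u_1}{(B,du_2)}_M\\
&+O\big(\norm{u_1}_{L^2(M)}\norm{u_2}_{L^2(M)}\big),
\end{split}
\end{equation}
where the implied constant does not depend on $\lambda$.

\subsection{Proof of Theorem \ref{thm:transport}}

Choose $e\in\C^n$ with $P^{A_1}_\gamma e\neq P^{A_2}_\gamma e$. For $\ell=1,2$, choose
$a_\ell\in C_0^\infty(\mathcal I^{\mathrm{int}};\C^n)$ such that
\[
a_\ell(0)=e,\qquad\dot a_\ell+A_\ell(\dot\gamma)a_\ell=0\ \text{ near }[0,\tau].
\]
By parts (c) and (a) of Proposition \ref{prop:beam}, the function
\[
F_\ell=(\Delta_{A_\ell}-\lambda^2)V_\lambda a_\ell
+2\I\lambda V_\lambda(\dot a_\ell+A_\ell(\dot\gamma)a_\ell)
\]
has norm $O(\lambda^{1/2})$, and equals $(\Delta_{A_\ell}-\lambda^2)V_\lambda a_\ell$ on
$M$ for large $\lambda$. Let $r_\ell$ be given by Proposition \ref{prop:solve} for
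$A_\ell$ and $F_\ell$. Then $u_\ell=V_\lambda a_\ell-r_\ell$ solves
$(\Delta_{A_\ell}-\lambda^2)u_\ell=0$ on $M$. With $\beta=B(\dot\gamma)$, the bounds on
$r_\ell$ and part (b) give
\[
u_\ell=V_\lambda a_\ell+O(\lambda^{-1/2}),\qquad
(B,du_\ell)=\I\lambda V_\lambda(\beta a_\ell)+O(\lambda^{1/2})
\]
in $L^2(M)$. We substitute these into \eqref{eq:identity} and use parts (a) and (d),
together with $\beta^*=-\beta$. As $\lambda\to\infty$ through admissible values,
\[
\frac1{2\I\lambda}\dual{(\DN^{A_1}_\lambda-\DN^{A_2}_\lambda)f_1}{f_2}_{\del M}
\longrightarrow-\int_0^\tau\dual{\beta a_1}{a_2}\de t.
\]
On $[0,\tau]$ we have
\[
\frac d{dt}\dual{a_1}{a_2}
=-\dual{A_1(\dot\gamma)a_1}{a_2}-\dual{a_1}{A_2(\dot\gamma)a_2}
=-\dual{\beta a_1}{a_2},
\]
so the limit equals $\dual{P^{A_1}_\gamma e}{P^{A_2}_\gamma e}-\abs e^2$. Since parallel
transport is unitary, the real part of this number is
\[
-\tfrac12\abs{P^{A_1}_\gamma e-P^{A_2}_\gamma e}^2\neq0.
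\]
Hence $\DN^{A_1}_\lambda\neq\DN^{A_2}_\lambda$ for all large admissible $\lambda$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We quote the injectivity of the non-abelian X-ray transform. The statement below is
\cite[Theorem 1.5]{PSU} in case (i) and \cite[Theorem 1.1]{PSUZ} in case (ii), both with
zero Higgs fields.

\begin{thm}[\cite{PSU,PSUZ}]\label{thm:xray}
Assume {\normalfont(i)} or {\normalfont(ii)}. If the Hermitian connections $A_1$ and
$A_2$ satisfy $P^{A_1}_\gamma=P^{A_2}_\gamma$ for every maximal geodesic $\gamma$ of
$M$, then there is a smooth $\varphi:M\to\mathrm{GL}(n,\C)$ with
$\varphi\vert_{\del M}=I$ and $A_2=\varphi^{-1}d\varphi+\varphi^{-1}A_1\varphi$.
\end{thm}

Such a $\varphi$ is automatically unitary. Indeed, $d\varphi=\varphi A_2-A_1\varphi$, so
$W=\varphi\varphi^*-I$ satisfies $dW=WA_1-A_1W$. Along any curve starting on $\del M$,
this is a linear ODE with zero initial value, and so $W=0$.

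Now suppose that $A_1$ and $A_2$ are not gauge equivalent. By Theorem \ref{thm:xray},
their parallel transports differ along some maximal geodesic $\gamma$. This geodesic has
positive length, and is therefore nontangential by the strict convexity of $\del M$.
Moreover, $M$ is nontrapping. In case (i) this is assumed. In case (ii), the strictly
convex function is bounded, while its second derivative along unit speed geodesics has a
positive lower bound. Theorem \ref{thm:transport}, applied to $\gamma$, completes the
proof.\qed

\end{document}
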